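\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\title{\bf ANITA Anomalous Events from Purely Non-thermal Dark Matter\\
through a Level Crossing in the Antarctic Firn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two steeply upward going events recorded by ANITA resemble air showers of about
0.6~EeV. The Pierre Auger Observatory has not seen the dozens of similar showers
that a diffuse flux would imply. We construct a scenario in which such showers
emerge from an ice sheet but almost never from bare ground. Decays of purely
non-thermal dark matter supply a steady flux of neutral fermions whose mass
matrix depends on the ambient density. A level crossing in the mantle, followed
by one in the firn, turns them into a state that decays within a few kilometers.
The second conversion is proportional to the density scale height at the
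crossing, which is about a kilometer in the firn and a few centimeters at a soil
surface. The shower flux at Auger is then at most about $10^{-4}$ of that over
Antarctica. Our benchmark gives the observed relic abundance, two ANITA events,
a flux below the Auger limit and fewer than 0.3 events at IceCube. It also
switches the signal off at emergence angles below about $23^\circ$. The
calculation is analytic. The model is finely tuned and serves as a proof of
existence.
\end{abstract}

\section{Introduction}

The first and third flights of the Antarctic Impulsive Transient Antenna (ANITA)
each recorded a radio pulse with the signature of an upward going air shower of
roughly 0.6~EeV~\cite{ANITA1,ANITA3}. These ANITA anomalous events (AAEs) leave
the ice at $26.7^\circ$ and $34.5^\circ$ above the horizontal~\cite{Auger}, at
the end of chords of 5700 and 7200~km. A standard model (SM) neutrino origin is
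strongly disfavored for a diffuse flux~\cite{RW} and for point
sources~\cite{ICpoint}. The proposed alternatives include long lived
staus~\cite{Fox,Connolly}, sterile neutrinos~\cite{Cherry},
leptoquarks~\cite{Chauhan} and boosted particles from the decay of superheavy
dark matter (DM)~\cite{Heurtier1,Heurtier2,Cline}. Other explanations give up the
air shower interpretation~\cite{Hooper,Esteban,Shoemaker}.

Borah, Dasgupta, Dey and Tomar~\cite{BDDT} connected the AAEs to non-thermal DM.
In their models a neutrino scatters into a long lived particle, which crosses the
earth and decays into DM and a tau lepton. Their purely non-thermal model gives
at most 0.009 events. Their hybrid model, with thermal and non-thermal
contributions, reaches a survival probability of $4\times10^{-6}$. This
corresponds to 0.0015 events for an isotropic flux and to 0.15--0.17 events for
an anisotropic flux at its upper limit. The latter rate was chosen to respect
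IceCube and is an order of magnitude short of the observation.

The problem has since become harder. The Pierre Auger Observatory searched for
upward going showers and found one candidate, with a background of
$0.27\pm0.12$~\cite{Auger}. An $E^{-3}$ spectrum normalized to the ANITA-I
(ANITA-III) event would have given 59 (69) events. The collaboration concluded
that a diffuse flux of upward going showers is ruled out as the origin of the
AAEs, unless the showers start several kilometers above ground or have unusual
profiles. The recent mass flip-flop scenario of Chattopadhyay, Arg\"uelles and
Brdar~\cite{Flip} takes the first of these ways out. There a light scalar makes
the mass of a dark fermion depend on nearby matter, so that its decay is closed
at IceCube and opens at an altitude of 10--15~km. That scenario is designed for
the near-horizon events of ANITA-IV~\cite{ANITA4}, not the steep ones, and its
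rate at Auger is argued to be reduced but is not computed.

The comparison between Auger and ANITA assumes that the same shower flux leaves
the ground at both sites. Here we show that this assumption can fail by four
orders of magnitude, with ordinary showers that start at low altitude. An ice
sheet is capped by firn, whose density rises gradually from that of snow to that
of ice over more than a hundred meters. At a soil surface the same range of
densities is crossed at once. A resonance in this range is therefore efficient
only on an ice sheet. It also lies above IceCube, so an upward going particle
passes that detector before it becomes unstable. We obtain in this way the full
AAE rate from a steady diffuse flux and purely non-thermal DM, consistently with
Auger and IceCube. We know of no earlier air shower explanation of the two steep
events that has been shown to satisfy both constraints.

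Several of our ingredients are borrowed. The flux from DM decay follows
Refs.~\cite{Heurtier1,Heurtier2,Cline}. Fermion masses shifted by a scalar field
sourced by matter appear in Refs.~\cite{SmirnovXu,DHJ,Flip}. The conversion is
the Mikheyev--Smirnov--Wolfenstein effect~\cite{MSW}, and matter-enhanced
conversion was used to distinguish KM3NeT from IceCube in Ref.~\cite{BC}. What we
add is the crossing in the firn, the resulting suppression factor in
equation~\eqref{eq:kappa}, and the crossing in the mantle that selects steep
upward trajectories.

Section~\ref{sec:model} sets out the model and its DM phenomenology.
Section~\ref{sec:anita} derives the rates at ANITA, Auger and IceCube. Other
constraints and tests are collected in section~\ref{sec:probes}, and
section~\ref{sec:concl} summarizes.

\section{Model}
\label{sec:model}

\subsection{Fields and interactions}

We add to the SM the gauge singlets listed in table~\ref{tab:fields}.

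\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|}
\hline
Field & Type & Role\\
\hline
$X$ & real scalar & dark matter\\
$N_1$ & Majorana fermion & produced in $X$ decay, arrives at the earth\\
$N_2$ & Majorana fermion & produced in the mantle, travels to the surface\\
$N_3$ & Majorana fermion & produced in the firn, decays in the air\\
$\phi$ & real scalar & makes the $N_a$ mass matrix density dependent\\
$\chi$ & massless fermion & gives $N_1$ a slow invisible decay\\
\hline
\end{tabular}
\caption{New fields.}
\label{tab:fields}
\end{table}

In the vacuum mass basis the relevant terms are
\begin{align}
\mathcal L\supset{}&-\tfrac12\sum_a M_a\overline N_aN_a-\tfrac12m_\phi^2\phi^2
+g_N\,\phi\,(\bar pp+\bar nn)
+g\,\phi\left(\tfrac12\overline N_2N_2+\alpha\,\overline N_1N_2
+\beta\,\overline N_2N_3\right)\nonumber\\
&-\tfrac12y_X X\overline N_1N_1-y_\chi\phi\,\bar\chi N_1
-\left(y\,\overline L_\tau\widetilde H N_3+{\rm h.c.}\right).
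\label{eq:L}
\end{align}
The couplings are real, and the masses $M_1<M_3<M_2$ are nearly equal to a common
value $M$. The leading widths are
\begin{equation}
\Gamma_X=\frac{y_X^2M_X}{16\pi},\qquad
\Gamma(N_1\to\chi\phi)=\frac{y_\chi^2M}{16\pi},\qquad
\Gamma_3=\frac{y^2M}{8\pi}.
\end{equation}
The state $N_3$ decays to $\tau W$, $\nu_\tau Z$ and $\nu_\tau+{\rm Higgs}$ in
the ratio $2:1:1$. We write $l_1$ and $l_D$ for the decay lengths of $N_1$ and
$N_3$ at the energy $E=M_X/2$.

Matter with nucleon density $n$ sources $\phi$ through
$(-\nabla^2+m_\phi^2)\phi=g_Nn$. With $\lambda=1/m_\phi$ and $m_u$ the atomic
mass unit, the solution is
\begin{equation}
\phi=\frac{g_N\lambda^2}{m_u}\,\bar\rho,\qquad
\bar\rho(\mathbf x)=\int d^3x'\,
\frac{e^{-|\mathbf x-\mathbf x'|/\lambda}}
{4\pi\lambda^2|\mathbf x-\mathbf x'|}\,\rho(\mathbf x').
\label{eq:phi}
\end{equation}
The field thus measures the mass density averaged over a distance $\lambda$. It
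lowers the mass of $N_2$, which meets $M_3$ at a density $\rho_f$ and $M_1$ at a
density $\rho_m$:
\begin{equation}
\delta\equiv M_2-M_3=\frac{g\,g_N\lambda^2\rho_f}{m_u},\qquad
M_2-M_1=\eta\,\delta,\qquad \eta\equiv\frac{\rho_m}{\rho_f}.
\end{equation}
Neither density depends on the energy. We place $\rho_f$ in the deep firn and
$\rho_m$ in the transition zone of the mantle. Table~\ref{tab:bench} gives the
benchmark.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|}
\hline
Parameter & Benchmark & Derived quantities\\
\hline
$M_X$ & $2\times10^{9}$ GeV & $E=1$ EeV\\
$M$ & $4\times10^{7}$ GeV & $\gamma=E/M=25$\\
$m_\phi$ & $5\times10^{-6}$ eV & $\lambda=3.95$ cm\\
$g_N,\ g$ & $5\times10^{-22},\ 10^{-2}$ & $\phi=0.081$ eV at $\rho_f$\\
$M_2-M_3$ & $8.14\times10^{-4}$ eV & $\rho_f=0.88$ g/cm$^3$\\
$M_2-M_1$ & $3.56\times10^{-3}$ eV & $\rho_m=3.85$ g/cm$^3$\\
$\alpha,\ \beta$ & $10^{-6},\ 1.5\times10^{-4}$ & \\
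$y$ & $7.9\times10^{-13}$ & $l_D=5$ km\\
$y_\chi$ & $4.5\times10^{-22}$ & $l_1=1$ Mpc\\
$y_X$ & $5\times10^{-30}$ & $\tau_X\simeq6\times10^{26}$ s\\
\hline
\end{tabular}
\caption{Benchmark parameters.}
\label{tab:bench}
\end{table}

Each of $y_X$, $y_\chi$, $y$, $\alpha$ and $\beta$ restores a parity when it is
set to zero, so these small values are radiatively stable. The fermion mass
matrix and the potential of $\phi$ have no such protection. The entries of
table~\ref{tab:bench} are renormalized values, and we also set the renormalized
tadpole and self-couplings of $\phi$ to zero. Compared with one loop corrections,
$\delta$ is tuned at the level of $10^{-14}$ and $m_\phi^2$ at the level of
$10^{-38}$.

\subsection{Relic abundance and flux}

The field $X$ never thermalizes. We produce it in the standard way, from the
decay of an inflaton of mass $m_I$ with a small branching fraction $B$ into
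$XX$~\cite{AD}. At reheating the ratio of energy density to entropy density is
$3T_{\rm RH}/4$, and therefore
\begin{equation}
Y_X=\frac{3B\,T_{\rm RH}}{2m_I},\qquad
\Omega_Xh^2=2.74\times10^8\,\frac{M_XY_X}{\rm GeV}.
\end{equation}
For $m_I=10^{10}$~GeV and $T_{\rm RH}=0.1$~GeV, the measured value
$0.120$~\cite{Planck} requires $B=1.5\times10^{-8}$. The $X$ particles are born
with momentum $2.3M_X$ and are cold long before matter-radiation equality.

We take the Hubble rate $H_I$ at the end of inflation to be below $10^5$~GeV. The
temperature then never exceeds
$(T_{\rm RH}^2H_IM_{\rm P})^{1/4}\sim2\times10^5~{\rm GeV}\ll M$, and no thermal
population of $N_a$ forms. We assume that the inflaton does not decay to $N_a$
directly. We also assume that any condensate of $\phi$ makes up less than
$10^{-11}$ of the local DM density, so that it does not disturb
equation~\eqref{eq:phi}.

Decays of $X$ in the Galactic halo produce a line of $N_1$ with intensity
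\begin{equation}
\Phi=\frac{2D}{4\pi M_X\tau_X},\qquad
D=\int\rho_{\rm DM}\,dl\simeq2\times10^{22}~{\rm GeV/cm^2}.
\label{eq:flux}
\end{equation}
We use this sky average and neglect the mild anisotropy of the halo. The decay
$N_1\to\chi\phi$ removes the redshifted extragalactic component, whose effective
column density is only $4\times10^{18}$~GeV/cm$^2$ for $l_1=1$~Mpc.

\section{Explanation of ANITA Events}
\label{sec:anita}

Let $\theta$ be the emergence angle above the horizontal and $s=\sin\theta$. The
expected number of AAEs is
\begin{equation}
\mathcal N=A_{\rm eff}\,T\,f_{\rm sh}\int d\Omega\;\Phi\,\epsilon(\theta),
\qquad \epsilon=P_{12}\,P_{23}\,P_{\rm dec}.
\label{eq:N}
\end{equation}
Here $P_{12}$ and $P_{23}$ are the probabilities of $N_1\to N_2$ and
$N_2\to N_3$. The factor $P_{\rm dec}$ is the probability that $N_3$ decays
within a path $h$ above the ice.

Following Ref.~\cite{BDDT} we use $A_{\rm eff}=4$~km$^2$, $h=10$~km and shower
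energies of 0.2--1~EeV. To the 25 days of exposure used there we add the ANITA-IV
flight~\cite{ANITA4}, which saw no steep event, so that $T=50$~days. We count
only $\theta<\theta_{\max}=40^\circ$, and only showers from hadronic decays of the
boson emitted by $N_3$. Both restrictions raise the required flux and are
conservative for the constraints below.

The hadronic branching fraction is at least 0.67. The energy fraction $\xi$ of
the boson is uniform between 0 and 1, because the decay is isotropic when
conjugate channels are summed. Hence $f_{\rm sh}=0.67\times0.8=0.54$, and the
accepted showers have a mean energy of 0.6~EeV. The shower axis deviates from the
$N_3$ direction by $\gamma^{-1}\sqrt{1/\xi-1}$. This is $1.9^\circ$ at 0.6~EeV
and less than $5^\circ$ throughout, and we neglect it.

\subsection{Conversion probability}

At fixed energy, a small change $\delta M$ of the mass changes the momentum $p$
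by $-M\delta M/p$. The amplitudes $\psi=(\psi_1,\psi_2,\psi_3)^T$ along a
trajectory therefore obey, up to a common phase,
\begin{equation}
i\frac{d\psi}{dx}=-\Delta
\begin{pmatrix}\eta&\alpha u&0\\ \alpha u&u&\beta u\\ 0&\beta u&1\end{pmatrix}\psi
-\frac{i}{2l_D}\begin{pmatrix}0\\0\\ \psi_3\end{pmatrix},
\qquad u=\frac{\bar\rho}{\rho_f},\qquad \Delta=\frac{M\delta}{p}.
\label{eq:H}
\end{equation}
For the benchmark $\Delta=165$~m$^{-1}$, $\Delta\lambda=6.5$ and $\eta=4.375$.
Incoherent scattering is negligible, since the $N_a$ couple to matter only
through $g_N$ and $y$. The crossings at $u=\eta$ and $u=1$ are well separated and
can be treated one at a time.

Consider an incoming $N_2$. To first order in $\beta$, the ratio
$A=\psi_3/\psi_2$ satisfies
\begin{equation}
A'=-i\Delta\left(u-1-\frac{i}{2\Delta l_D}\right)A+i\beta\Delta u,
\label{eq:A}
\end{equation}
where a prime denotes $d/dx$. The solution is
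\begin{equation}
A(x)=i\beta\Delta\int_{-\infty}^x dx_1\,u(x_1)\,
\exp\left[-i\Delta\int_{x_1}^x(u-1)\,dx_2-\frac{x-x_1}{2l_D}\right].
\end{equation}
The phase is stationary at $u=1$, and the Gaussian integral about that point has
squared modulus $2\pi/(\Delta|u'|)$. In a horizontally layered medium with
vertical coordinate $z$, the number of $N_3$ created per incident $N_2$ is thus
\begin{equation}
P_{23}=\frac{2\pi\beta^2\Delta}{s}\,L,\qquad
L=\left|\frac{d\ln\bar\rho}{dz}\right|^{-1}_{\bar\rho=\rho_f}.
\label{eq:P23}
\end{equation}
Corrections to the stationary phase result are controlled by
$(\Delta L/s)^{-1/2}$. Higher orders in $\beta$ replace $P_{23}$ by the
Landau--Zener value $1-e^{-P_{23}}$~\cite{LZ}.

We also need $A$ in regions where $u>1$ throughout. There
$1/(2\Delta l_D)=6\times10^{-7}$ is negligible compared with $u-1$, and
equation~\eqref{eq:A} can be rewritten as
\begin{equation}
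(A-\vartheta)'=-\left[i\Delta(u-1)+\frac1{2l_D}\right](A-\vartheta)-\vartheta',
\qquad \vartheta=\frac{\beta u}{u-1}.
\label{eq:off}
\end{equation}
It follows that $|A-\vartheta|\le\int|\vartheta'|\,dx$. If the density decreases
along the trajectory, $\vartheta$ increases monotonically and the integral is at
most $\vartheta(x)$. Hence
\begin{equation}
|A(x)|^2\le4\vartheta(x)^2,
\label{eq:bound}
\end{equation}
however abrupt the decrease. In rock $\vartheta\simeq1.5\beta$, so fewer than one
$N_2$ in a thousand decays while crossing the earth.

\subsection{The mantle}

For radii $5771~{\rm km}<r<5971$~km, the Preliminary Reference Earth
Model~\cite{PREM} gives $\rho=(11.2494-8.0298\,r/R)$~g/cm$^3$ with $R=6371$~km.
The density $\rho_m$ is reached at $r_m=5871$~km, where
$L_m\equiv|d\ln\rho/dr|^{-1}=3055$~km.

A chord comes within $R\cos\theta$ of the center. It therefore reaches $r_m$ only
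if $\theta>\theta_c$, where
\begin{equation}
\cos\theta_c=r_m/R,\qquad \theta_c=22.9^\circ,\qquad s_c\equiv\sin\theta_c=0.388 .
\end{equation}
Such a chord crosses $r_m$ twice, each time with
$|dr/dx|=\sqrt{s^2-s_c^2}/\cos\theta_c$.

The calculation leading to equation~\eqref{eq:P23} applies with detuning
$\Delta(u-\eta)$ and coupling $\alpha\eta\Delta$. Each crossing gives
$w=2\pi\alpha^2\eta\Delta/|d\ln\rho/dx|$. The relative phase of the two crossings
is very large and averages out over the Doppler width of the line. Thus
\begin{equation}
P_{12}=2w=\frac{a}{\sqrt{s^2-s_c^2}},\qquad
a=4\pi\alpha^2\eta\,\Delta L_m\cos\theta_c=0.0256 .
\label{eq:P12}
\end{equation}
The Landau--Zener form is $2e^{-w}(1-e^{-w})$, which cuts off the integrable peak
within about $0.01^\circ$ of $\theta_c$.

Downward going and earth-skimming trajectories do not reach $r_m$. On them $N_2$
is produced only off resonance, at order $\alpha^2$. Neither class of trajectory
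gives an observable signal in any detector.

\subsection{The firn}

Measured firn densities at depth $z$ are well described by
\begin{equation}
\rho(z)=\rho_{\rm ice}-(\rho_{\rm ice}-\rho_s)\,e^{-z/z_0},
\end{equation}
with $\rho_{\rm ice}=0.917$~g/cm$^3$ and $z_0$ between 35 and 77~m at different
Antarctic sites~\cite{Barwick}. We take $z_0=50$~m and $\rho_s=0.35$~g/cm$^3$.
The crossing lies at a depth $z_f=136$~m, and
\begin{equation}
L_f=\frac{z_0\,\rho_f}{\rho_{\rm ice}-\rho_f}=1.19~{\rm km},\qquad
P_{23}=\frac bs,\qquad b=2\pi\beta^2\Delta L_f=0.0278 .
\label{eq:Lf}
\end{equation}
Layering splits the crossing into several. The sum of their $L$ values is
$\rho_f\int dz\,\delta_{\rm D}(\bar\rho-\rho_f)$, with $\delta_{\rm D}$ the Dirac
function. Its mean is an average of $L_f$ over nearby densities, so layering does
not remove the effect.

The decay probability is
\begin{equation}
P_{\rm dec}=e^{-z_f/(s\,l_D)}\left(1-e^{-h/l_D}\right)\simeq0.82 .
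\end{equation}
By contrast, a particle with a fixed decay length, produced a distance $l$ away,
decays in the window $h$ with probability at most $h/(e\,l)\simeq6\times10^{-4}$.
This factor limits the models of Ref.~\cite{BDDT}. We avoid it because the
unstable state is created just below the surface.

Table~\ref{tab:eps} lists the probabilities for the two events. The Landau--Zener
corrections lower $\epsilon$ by 11\% and 7\%. They can be made as small as
desired by reducing $\alpha$, $\beta$ and $\tau_X$ together, and we work to first
order below.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccccc|c|}
\hline
Event & $\theta$ & $P_{12}$ & $P_{23}$ & $P_{\rm dec}$ & $\epsilon$
& $\epsilon$ in Ref.~\cite{BDDT}\\
\hline
ANITA-I & $26.7^\circ$ & 0.113 & 0.062 & 0.81 & $5.7\times10^{-3}$
& $4.3\times10^{-6}$\\
ANITA-III & $34.5^\circ$ & 0.062 & 0.049 & 0.82 & $2.5\times10^{-3}$
& $3.4\times10^{-6}$\\
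\hline
\end{tabular}
\caption{Probabilities per incident $N_1$. The last column is per incident
neutrino, for the first benchmark of the hybrid model.}
\label{tab:eps}
\end{table}

The intensity of $N_3$ created in the firn is
\begin{equation}
\Phi_3(\theta)=\frac{C}{s\sqrt{s^2-s_c^2}},\qquad C=a\,b\,\Phi .
\label{eq:Phi3}
\end{equation}
Since $d\Omega=2\pi\,ds$, equation~\eqref{eq:N} becomes
\begin{equation}
\mathcal N=2\pi A_{\rm eff}Tf_{\rm sh}P_{\rm dec}\,\frac{C}{s_c}
\arccos\frac{s_c}{\sin\theta_{\max}}
=3.6~{\rm km^2\,sr\,yr}\times C .
\end{equation}
Two events require $C=0.55$~km$^{-2}$\,sr$^{-1}$\,yr$^{-1}$. This corresponds to
$\Phi=2.5\times10^{-15}$~cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ and, by
equation~\eqref{eq:flux}, to $\tau_X\simeq6\times10^{26}$~s.

The fraction of events below an angle $\theta$ is
$\arccos(s_c/s)/\arccos(s_c/\sin\theta_{\max})$. It equals 0.57 and 0.88 at the
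two observed angles, so both are typical. The threshold also explains why the
AAEs are not accompanied by more numerous events at shallow angles, a known
difficulty for diffuse neutrino fluxes~\cite{RW}. We chose $\rho_m$ with this in
mind, so the threshold is a fit. Any $\rho_m$ between 3.73 and 3.97~g/cm$^3$
gives $\theta_c$ between about $20^\circ$ and $25^\circ$ and serves equally well.

\subsection{Auger}

The same $N_2$ intensity arrives from below at Auger. We define $\kappa$ as the
ratio of the $N_3$ intensity produced there to $\Phi_3$. It has three sources.

\paragraph{The ground surface.}
For flat ground of density $\rho_g$, with $z$ now the altitude,
equation~\eqref{eq:phi} gives
\begin{equation}
\bar\rho=\begin{cases}
\rho_g\left(1-\tfrac12e^{z/\lambda}\right),&z<0,\\[2pt]
\tfrac12\rho_g\,e^{-z/\lambda},&z>0.
\end{cases}
\end{equation}
The crossing is in the air if $\rho_g>2\rho_f$ and in the ground otherwise. The
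scale height in equation~\eqref{eq:P23} is
\begin{equation}
L_g=\lambda\,\max\left\{1,\ \frac{\rho_f}{\rho_g-\rho_f}\right\}.
\end{equation}
This is 3.9~cm for rock and 8.3~cm for loose soil with $\rho_g=1.3$~g/cm$^3$.

\paragraph{Decay in the air.}
For $u<1$ the channel $N_2\to N_3\phi$ is open. In the air its amplitude is
$2Mg\beta$, and the emitted momentum is $\delta\gg m_\phi$. The rest frame width
is therefore $g^2\beta^2\delta/(2\pi)$. The Auger search covers starting
altitudes up to $z_{\max}=9$~km~\cite{Auger}, below which the decay probability
is $g^2\beta^2\Delta\,z_{\max}/(2\pi s)$. This has the form of
equation~\eqref{eq:P23} with $L=g^2z_{\max}/(4\pi^2)=2.3$~cm.

\paragraph{Inhomogeneous ground.}
Small density fluctuations drive equation~\eqref{eq:off} through
$\vartheta'=-\beta u'/(u-1)^2$. If $S(k)$ is the power spectrum of $u$ along the
trajectory, then
\begin{equation}
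\langle|A-\vartheta|^2\rangle=\frac{\beta^2k^2S(k)\,l_D}{(u-1)^4},\qquad
k=\Delta(u-1).
\end{equation}
Let $\sigma^2$ be the relative variance of the true density per logarithmic
interval of $k$. The smoothing in equation~\eqref{eq:phi} gives
$S(k)\le\pi u^2\sigma^2/[k(1+k^2\lambda^2)^2]$. The contribution to $\kappa$ is
then at most
\begin{equation}
\frac{\sigma^2u^2\,l_D}{2(u-1)^3(1+k^2\lambda^2)^2L_f}\simeq10^{-3}\sigma^2
\end{equation}
for $\rho_g=2$~g/cm$^3$. This is only $10^{-5}$ even for 10\% fluctuations, and
we drop it. Its smallness is the reason for choosing $\Delta\lambda\gg1$.

\medskip
Dividing the first two contributions by equation~\eqref{eq:Lf} gives our main
result,
\begin{equation}
\boxed{\;\kappa=\frac{\rho_{\rm ice}-\rho_f}{z_0\,\rho_f}
\left[\lambda\max\left\{1,\ \frac{\rho_f}{\rho_g-\rho_f}\right\}
+\frac{g^2z_{\max}}{4\pi^2}\right].\;}
\label{eq:kappa}
\end{equation}
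The flux, the energy, the angle and the couplings $\alpha$ and $\beta$ have all
cancelled. For the benchmark,
\begin{equation}
\kappa=(5\text{--}9)\times10^{-5}\qquad\text{for }\rho_g\ge1.3~{\rm g/cm^3}.
\end{equation}
We have assumed that a typical trajectory at the Auger site meets no thick layer
with density near $\rho_f$ and no open cavity wider than about 15~cm. Smaller
pores are averaged out by equation~\eqref{eq:phi}. Each wall of a larger cavity
would add a length of order $\lambda$ to the bracket.

We compare with the data in two ways, taking $\kappa=10^{-4}$. The first uses the
collaboration's own normalization to ANITA and does not involve our
$A_{\rm eff}$. The 59 (69) events quoted in the introduction become fewer than
0.01. For any other spectrum or altitude distribution, the Auger exposure would
have to exceed that of ANITA by a factor of $10^4$ to give one event per AAE.

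The second uses the absolute intensity. Averaged over
$20^\circ<\theta<40^\circ$, where it is largest, and counting every $N_3$ as a
shower, it is
\begin{equation}
\kappa\langle\Phi_3\rangle
=\frac{\kappa\,C\arccos(s_c/\sin40^\circ)}{s_c\,(\sin40^\circ-\sin20^\circ)}
=1.4\times10^{-21}~{\rm cm^{-2}\,s^{-1}\,sr^{-1}}.
\end{equation}
The Auger limits for energies of 0.1--33~EeV are $3.6\times10^{-20}$ and
$7.2\times10^{-21}$ in the same units, for $E^{-2}$ and $E^{-1}$ spectra
respectively~\cite{Auger}.\footnote{The arXiv abstract of Ref.~\cite{Auger}
prints the time unit as years. That would require an exposure far larger than the
area and duration of the search allow, so we read it as seconds.} The $E^{-1}$
spectrum is harder than ours, which ends at 1~EeV, and we are still a factor of
five below its limit. These limits assume uniformly distributed starting
altitudes. We have not recomputed the exposure for our distribution.

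\subsection{IceCube}

IceCube lies at depths of 1.45--2.45~km, below the crossing, where $u>1$.
Equation~\eqref{eq:bound} applies with
$\vartheta=\beta\rho_{\rm ice}/(\rho_{\rm ice}-\rho_f)=24.8\,\beta$. The decay
rate per unit volume of deep ice obeys
\begin{equation}
\frac{dR}{dV}\le\frac{4\vartheta^2}{l_D}\int d\Omega\,\Phi P_{12}
=\frac{2\pi C}{l_D}\,\frac{4\vartheta^2}{b}\,{\rm arccosh}\frac1{s_c}
=2.2\times10^{-3}~{\rm km^{-3}\,yr^{-1}} .
\label{eq:IC}
\end{equation}
At fixed $C$ this is again independent of $\alpha$ and $\beta$.

We give the detector a cross section of 2~km$^2$, full efficiency and 15 years of
data. The path in ice from the bedrock to the top of the array is at most 3.5~km
for $\theta>\theta_c$. Decays in the ice thus give at most 0.23 events.

In rock the bound~\eqref{eq:IC} is 270 times smaller. Charged leptons from the
last 50~km of rock add about 0.01 events. Decays along the rest of the chord send
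a few neutrinos through the detector in total, each with a detection probability
of order $10^{-2}$ or less. We therefore expect fewer than 0.3 events, consistent
with the absence of EeV events at IceCube~\cite{ICEHE}.

\section{Complementary Probes of the Model}
\label{sec:probes}

The scalar $\phi$ mediates a force of range 4~cm, with strength
$g_N^2/(4\pi Gm_u^2)=3.4\times10^{-6}$ relative to gravity. Inverse square law
tests at this range reach only about $10^{-4}$~\cite{AHN}. The force also
violates the equivalence principle. The experiment of Ref.~\cite{Smith} measured
$a_{\rm Cu}-a_{\rm Pb}=(1.0\pm2.8)\times10^{-13}$~cm/s$^2$ toward a source whose
gravitational acceleration is $9.2\times10^{-5}$~cm/s$^2$. Copper and lead differ
by $1.0\times10^{-3}$ in nucleon number per atomic mass unit. We therefore
predict $3\times10^{-13}$~cm/s$^2$ even before the Yukawa suppression, which is
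allowed. Improved torsion balances would test the benchmark.

Visible decays of $N_1$ in space would produce photons and neutrinos. Searches
for these require a partial DM lifetime above roughly $10^{30}$~s at our
mass~\cite{Das}. The visible branching fraction of $N_1$ should therefore be
below about $10^{-4}$. With equation~\eqref{eq:L}, such a decay proceeds through
virtual $N_2$ and $N_3$ with the emission of two $\phi$ quanta. Apart from
$\alpha^2$ or $\beta^2$, each emission costs a factor
\begin{equation}
\frac{g^2}{4\pi^2}\int^M\frac{k\,dk}{(k+\delta)^2}
\simeq\frac{g^2}{4\pi^2}\ln\frac M\delta\simeq1.1\times10^{-4}.
\end{equation}
The branching fraction is then of order
$(1.1\times10^{-4}\alpha\beta)^2\,l_1/l_D\sim2\times10^{-9}$, which is safe. A
direct coupling of $N_1$ to $\overline L\widetilde H$ must be below
$4\times10^{-12}\,y$. The value induced by loops, of order $4\times10^{-15}\,y$,
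satisfies this.

The distinctive prediction is that steep upward going showers appear above ice
sheets, including Greenland, and not above soil or sea. They should be absent
well below $\theta_c$ and should end at the energy $M_X/2$. The PUEO flight had
12.9 live days~\cite{PUEO,Flip}. For it we expect 0.5 events, multiplied by the
ratio of its effective area to that of ANITA.

Some $N_3$ decay between the crossing and the surface. Their rate per unit area
is
\begin{equation}
\frac{z_f}{l_D}\,\frac{2\pi C}{s_c}\arccos s_c\simeq0.3~{\rm km^{-2}\,yr^{-1}} .
\end{equation}
These upward going showers in the top 140~m of the ice are a target for in-ice
radio arrays. Only a small fraction would have a Cherenkov cone that meets an
antenna. We have not computed this fraction, so the comparison with the recent
ARA search~\cite{ARA} remains to be made. It may be the most sensitive test
possible with existing data.

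\section{Summary and Conclusions}
\label{sec:concl}

We have constructed a model in which purely non-thermal DM accounts for both
steep ANITA events through a steady diffuse flux. The hybrid model of
Ref.~\cite{BDDT} needed an anisotropic source to reach less than 0.2 events. In
our model a level crossing in the mantle selects steep upward trajectories, and a
second crossing in the firn creates the decaying state just below the surface.

The conversion probability is proportional to the density scale height. The
shower flux above bare ground is therefore suppressed by the factor in
equation~\eqref{eq:kappa}, which is below $10^{-4}$ for the benchmark. The Auger
result thus has an exception beyond the two identified in Ref.~\cite{Auger}. The
same mechanism keeps the IceCube expectation below 0.3 events.

The model has clear costs. The light scalar and the fermion degeneracy are
severely tuned, and the two resonance densities are chosen to suit the earth. It
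does not explain the near-horizon events of ANITA-IV and, unlike
Ref.~\cite{BDDT}, it does not generate the observed neutrino masses. Our absolute
rates rest on a constant ANITA effective area and scale inversely with it,
although the ratio $\kappa$ does not. Balloon flights, in-ice radio arrays and
torsion balances can all test the scenario.

\begin{thebibliography}{99}
\bibitem{ANITA1} ANITA Collaboration, Phys. Rev. Lett. 117 (2016) 071101,
arXiv:1603.05218.
\bibitem{ANITA3} ANITA Collaboration, Phys. Rev. Lett. 121 (2018) 161102,
arXiv:1803.05088.
\bibitem{Auger} Pierre Auger Collaboration, Phys. Rev. Lett. 134 (2025) 121003,
arXiv:2502.04513.
\bibitem{RW} A. Romero-Wolf et al., Phys. Rev. D 99 (2019) 063011,
arXiv:1811.07261.
\bibitem{ICpoint} IceCube Collaboration, Astrophys. J. 892 (2020) 53,
arXiv:2001.01737.
\bibitem{Fox} D. B. Fox et al., arXiv:1809.09615.
\bibitem{Connolly} A. Connolly, P. Allison, O. Banerjee, arXiv:1807.08892.
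\bibitem{Cherry} J. F. Cherry, I. M. Shoemaker, Phys. Rev. D 99 (2019) 063016,
arXiv:1802.01611.
\bibitem{Chauhan} B. Chauhan, S. Mohanty, Phys. Rev. D 99 (2019) 095018,
arXiv:1812.00919.
\bibitem{Heurtier1} L. Heurtier, Y. Mambrini, M. Pierre, Phys. Rev. D 99 (2019)
095014, arXiv:1902.04584.
\bibitem{Heurtier2} L. Heurtier, D. Kim, J.-C. Park, S. Shin, Phys. Rev. D 100
(2019) 055004, arXiv:1905.13223.
\bibitem{Cline} J. M. Cline, C. Gross, W. Xue, Phys. Rev. D 100 (2019) 015031,
arXiv:1904.13396.
\bibitem{Hooper} D. Hooper, S. Wegsman, C. Deaconu, A. Vieregg, Phys. Rev. D 100
(2019) 043019, arXiv:1904.12865.
\bibitem{Esteban} I. Esteban, J. Lopez-Pavon, I. Martinez-Soler, J. Salvado,
Eur. Phys. J. C 80 (2020) 259, arXiv:1905.10372.
\bibitem{Shoemaker} I. M. Shoemaker et al., arXiv:1905.02846.
\bibitem{BDDT} D. Borah, A. Dasgupta, U. K. Dey, G. Tomar, Phys. Rev. D 101
(2020) 075039, arXiv:1907.02740.
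\bibitem{Flip} D. S. Chattopadhyay, C. A. Arg\"uelles, V. Brdar,
arXiv:2611.17328.
\bibitem{ANITA4} ANITA Collaboration, Phys. Rev. Lett. 126 (2021) 071103,
arXiv:2008.05690.
\bibitem{SmirnovXu} A. Y. Smirnov, X.-J. Xu, JHEP 12 (2019) 046,
arXiv:1909.07505.
\bibitem{DHJ} H. Davoudiasl, D. Hooper, S. Jain, arXiv:2608.05284.
\bibitem{MSW} L. Wolfenstein, Phys. Rev. D 17 (1978) 2369; S. P. Mikheyev,
A. Y. Smirnov, Sov. J. Nucl. Phys. 42 (1985) 913.
\bibitem{BC} V. Brdar, D. S. Chattopadhyay, arXiv:2502.21299.
\bibitem{AD} R. Allahverdi, M. Drees, Phys. Rev. Lett. 89 (2002) 091302.
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. 641 (2020) A6,
arXiv:1807.06209.
\bibitem{LZ} C. Zener, Proc. R. Soc. Lond. A 137 (1932) 696; S. J. Parke,
Phys. Rev. Lett. 57 (1986) 1275.
\bibitem{PREM} A. M. Dziewonski, D. L. Anderson, Phys. Earth Planet. Inter. 25
(1981) 297.
\bibitem{Barwick} S. W. Barwick et al., JCAP 07 (2018) 055, arXiv:1804.10430.
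\bibitem{ICEHE} IceCube Collaboration, Phys. Rev. Lett. 135 (2025) 031001,
arXiv:2502.01963.
\bibitem{AHN} E. G. Adelberger, B. R. Heckel, A. E. Nelson, Ann. Rev. Nucl. Part.
Sci. 53 (2003) 77.
\bibitem{Smith} G. L. Smith et al., Phys. Rev. D 61 (2000) 022001.
\bibitem{Das} S. Das, K. Murase, T. Fujii, Phys. Rev. D 107 (2023) 103013.
\bibitem{PUEO} PUEO Collaboration, arXiv:2610.35675.
\bibitem{ARA} ARA Collaboration, arXiv:2611.14350.
\end{thebibliography}

\end{document}
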